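\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathbb A}
\newcommand{\K}{\mathcal K}
\newcommand{\mm}{\mathfrak m}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\ev}{\operatorname{ev}}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}

\title{Three-page semigroups for knots of all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In every dimension and codimension, the isotopy classes of piecewise
linear links, with or without singularities, form the center of a
finitely presented semigroup. This follows from a description of all such
centers: they are exactly the recursively presented commutative
semigroups with unit. For $n\geq 2$ we also prove that no finite set of
link cobordisms generates all $n$-knots in $\R^{n+2}$.
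\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem and results}
The three-page method turns isotopy of links and singular knots in $\R^3$
into equality of central elements in a finitely presented semigroup.
We determine how far this kind of classification extends.

Its algebraic form is available in every dimension, for surface links in
$\R^4$ and even for all compact polyhedra (Theorem~1). We find a necessary
and sufficient condition for a classification problem to have this form
(Theorem~2). Its geometric form, in which the semigroup consists of
tangles with standard cross-sections, exists in codimension two only for
knots of dimension one (Theorem~4).

The relations of our semigroups are partly of computational origin. The
results give no recognition algorithm and no new knot invariant. In
particular, they do not decide whether Vassiliev invariants separate knots.

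\subsection{Review of the previous results}
The semigroup for classical links is due to Dynnikov \cite{Dy1,Dy2}.
Kurlin and Vershinin treated singular knots \cite{KV}, and Kurlin treated
spatial graphs with vertices of bounded valency \cite{Ku}.

Kearton and Kurlin \cite{KK} encoded surface links by central elements of
a finitely presented semigroup of marked graphs. Their Theorem~1.4 also
asserts that every central element encodes a surface link. This needs an
admissibility condition. The word of a classical trefoil is central, but
both resolutions of this marked graph are knotted, and the moves of marked
graphs change a resolution only by split unknots. So that center is larger
than the set of surface links. We know of no earlier construction for
knots of dimension greater than two.

On the algebraic side, Murskii \cite{Mu} embedded recursively presented
semigroups in finitely presented ones. For groups, Ould Houcine \cite{OH}
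found such embeddings that preserve the center. Theorem~2 is a semigroup
counterpart of his work, with a different proof. Mikhailov and Wu
\cite{MW} realized homotopy groups as centers of finitely presented groups.

We borrow three ideas. Dynnikov's three pages are related to a Houghton
group \cite{Fu}. Our presentation of a wreath product is the usual one
\cite{Co}. Machines that halt from every configuration go back to Davis
\cite{Da}.

\subsection{Motivations}
A finite presentation whose center consists precisely of knots looks like
evidence of a hidden structure in knot theory. Theorem~2 shows that its
existence says only that isotopy can be recursively enumerated. What is
special in \cite{Dy2,KV} is that the generators are tangles with standard
ends. Theorem~4 explains why this feature is lost in higher dimensions.
It concerns the knotting of cross-sections, whereas the width studied in
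\cite{FH} measures their size. Its proof uses the integral torsion of knot
modules, studied by Levine \cite{Le}.

\subsection{Basic definitions}
All semigroups have a unit. A commutative semigroup is \emph{recursively
presented} if it has a presentation with generators $y_1,y_2,\dots$ and a
recursively enumerable set of relations.

Fix $m\geq2$. Compact polyhedra in $\R^m$ are considered up to ambient
PL-isotopy. Their \emph{split union} is obtained by placing them in
disjoint balls. This operation is associative and commutative on isotopy
classes, and its unit is the empty polyhedron.

A class $\K$ of compact polyhedra is \emph{enumerable} if it contains the
empty polyhedron, is closed under isotopy and split union, and the
complexes with rational vertices that belong to $\K$ form a recursively
enumerable set. We check in Subsection~3.2 that the following classes are
enumerable:

1) all compact polyhedra in $\R^m$;

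2) closed locally flat $n$-manifolds in $\R^m$, for any $n<m$;

3) polyhedra whose local types belong to a given finite list, for example
surfaces in $\R^4$ with transverse double points.

\subsection{The three-page semigroup of an idempotent}
Let $\Om=\Z_3\times\N$ be three rays of points, one for each page. The
\emph{Houghton group} $H$ consists of the permutations of $\Om$ that are
eventually translations on each ray. It is finitely presented \cite{Br}
and contains all permutations with finite support. It acts on the right.

Put $o=(0,1)$ and $o'=(0,2)$, and let $\tau\in H$ transpose these points.
The \emph{shift} $\psi:\Om\to\Om-\{o\}$ sends $(0,j)$ to $(0,j+1)$ and
fixes the other two rays. For $h\in H$, let $\psi(h)$ fix $o$ and send
$\psi(p)$ to $\psi(ph)$. Then $\psi(H)$ is the stabilizer of $o$.

Let $M$ be a finitely presented semigroup with an idempotent $e$. We call
the pair $(M,e)$ \emph{proper} if $e\ne1$ and $uv=1$ implies $u=v=1$.
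Choose finite semigroup presentations of $H$ and $M$. The semigroup
$S(M,e)$ has the generators of $H$ and $M$ and two more letters $a,c$.
Its relations are
$$\begin{array}{ll}
(1)&\mbox{the relations of $H$ and of $M$};\\
(2)&u\,\psi(h)=\psi(h)\,u,\qquad u\,(\tau v\tau)=(\tau v\tau)\,u;\\
(3)&wa=a\,\psi(w),\qquad cw=\psi(w)\,c;\\
(4)&ac=1,\qquad ca=e;\\
(5)&aa\tau=aa,\qquad \tau cc=cc.
\end{array}$$
Here $u,v$ run over the generators of $M$, $h$ runs over those of $H$, and
$w$ runs over both sets, with $\psi(u)=\tau u\tau$. This presentation is
finite.

The set $eMe$ is a semigroup with unit $e$. Denote its largest commutative
quotient by $C(M,e)$.

\subsection{Algebraic classification in all dimensions}

\begin{theo}
Let $\K$ be an enumerable class of polyhedra in $\R^m$. There is a finitely
presented semigroup $S$ in which each $K\in\K$ is encoded by an element
$w_K$, with the following properties.

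{\rm(a)} Polyhedra $K,K'$ are ambiently isotopic if and only if
$w_K=w_{K'}$.

{\rm(b)} The elements $w_K$ are exactly the central elements of $S$.

{\rm(c)} Split union corresponds to multiplication.

\noindent A word for $w_K$ can be computed from a rational triangulation
of $K$.
\end{theo}

\begin{theo}
A commutative semigroup is isomorphic to the center of a finitely
presented semigroup if and only if it is recursively presented.
\end{theo}

Both results rest on the following computation.

\begin{theo}
For a proper pair $(M,e)$, the map $u\mapsto auc$ induces an isomorphism
from $C(M,e)$ onto the center of $S(M,e)$.
\end{theo}

The last theorem is stated in the smooth category. A knot
$F\subset\R^{n+1}\times\R$ is in \emph{Morse position} if the last
coordinate is a Morse function on $F$ with distinct critical values. Its
regular cross-sections are links of dimension $n-1$ in $\R^{n+1}$.

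\begin{theo}
Let $n\geq2$, and let $\mathcal L$ be a finite set of closed
$(n-1)$-dimensional submanifolds of $\R^{n+1}$. There is a knotted
$n$-sphere in $\R^{n+2}$ such that each of its Morse positions has a
regular cross-section that is not isotopic to a split union of copies of
members of $\mathcal L$.

Consequently, no finite set of link cobordisms generates all $n$-knots
under composition, split union and insertion of traces of isotopies.
\end{theo}

For $n=1$ every regular cross-section is a split union of points. This is
what allows the semigroups of \cite{Dy2,KV} to be finitely generated
semigroups of tangles.

\subsection{The content of the paper}
Section~2 interprets words of $S(M,e)$ as systems of strands and proves
Theorem~3. Theorems~2, 1 and 4 are proved in Subsections~3.1, 3.2 and 3.4,
respectively. The proof of Theorem~2 uses Lemma~4, which constructs a
suitable pair $(M,e)$. That lemma is proved in Section~4.

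\section{Three-page words}

Throughout this section $(M,e)$ is a proper pair, $S=S(M,e)$ and
$C=C(M,e)$.

\subsection{The wreath product}
Let $W$ be the semidirect product of $H$ and the semigroup of finitely
supported functions $\Om\to M$. Write $u_p$ for the function with value
$u$ at $p$ and value $1$ elsewhere. Thus $h^{-1}u_ph=u_{ph}$. We identify
$u$ with $u_o$.

\begin{lem}
Relations {\rm(1)} and {\rm(2)} present $W$.
\end{lem}
\begin{proof}
They hold in $W$. Conversely, in the semigroup they define, put
$u_p=h^{-1}uh$, where $oh=p$. This does not depend on $h$, by the first
relation in (2). Hence $h^{-1}u_ph=u_{ph}$ for all $h$ and $p$.
The group $H$ is transitive on ordered pairs of distinct points.
Conjugating the second relation in (2), we see that $u_p$ commutes with
$v_{p'}$ whenever $p\neq p'$. Together with (1), these are the defining
relations of $W$.
\end{proof}

The formula $\psi(u_p)=u_{\psi(p)}$ extends $\psi$ to an endomorphism of
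$W$. So relations (3) hold for every $w\in W$. Every element of $\psi(W)$
commutes with every $u=u_o$.

\subsection{Strands and their weights}
Given a word in the generators of $S$, draw a copy of $\Om$ before and
after each letter, identifying the copies between consecutive letters.
Join neighboring copies from left to right as follows.

1) A letter $h$ joins $p$ to $ph$.

2) A letter $u$ joins each point to itself and puts a \emph{bead} $u$ on
the segment at $o$.

3) The letter $a$ joins $p$ to $\psi(p)$, and a new strand begins at $o$.

4) The letter $c$ joins $\psi(p)$ to $p$, and the strand arriving at $o$
ends.

The \emph{weight} of a strand is the product of its beads, in order.
Almost all weights equal $1$. For $u\in M$, let $\kappa(u)$ be the class
of $eue$ in $C$. Then
$$\kappa(1)=1,\qquad \kappa(uev)=\kappa(u)\kappa(v).\leqno(6)$$
Define $\ev$ of a word to be the product of the values of $\kappa$ on the
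weights of all its strands.

\begin{lem}
The value $\ev$ depends only on the element of $S$ represented by the
word. Moreover, $\ev(auc)=\kappa(u)$.
\end{lem}
\begin{proof}
Apply a relation inside an arbitrary word. Relations (1)--(3) preserve the
strands and their weights. Relations (5) exchange two strands at their
beginnings or at their ends, so they also preserve the collection of
weights. The relation $ac=1$ removes a strand of weight $1$. The relation
$ca=e$ replaces two strands of weights $u,v$ by one of weight $uev$.
By (6), neither change affects $\ev$. The last assertion follows from the
picture of $auc$.
\end{proof}

\subsection{Closed strands}
Put $z_u=auc$ for $u\in M$.

\begin{lem}
The elements $z_u$ are central. The map $u\mapsto z_u$ induces an
injective homomorphism $C\to S$, and $z_u=z_{eue}$.
\end{lem}
\begin{proof}
By (4) we have $ae=a$ and $ec=c$. Hence $z_u=z_{eue}$, $z_e=1$ and
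$z_uz_v=z_{uev}$. For $w\in W$,
$$wz_u=a\,\psi(w)\,uc=au\,\psi(w)\,c=z_uw.$$
Next, $e\,\psi(e)=ca\,\psi(e)=cea=ccaa$. By (5), this element is unchanged
by right multiplication by $\tau$. Therefore
$$a\tau c=ae\tau ec=ae\,\psi(e)\,\tau c=ae\,\psi(e)\,c
 =a\,\psi(e)\,c=eac=e.$$
Using this identity, we obtain
$$az_u=aa\tau uc=aa\,\psi(u)\,\tau c=au\,a\tau c=aue=auca=z_ua,$$
$$z_uc=au\tau cc=a\tau\,\psi(u)\,cc=a\tau c\,uc=euc=cauc=cz_u.$$
So $z_u$ is central. The homomorphism $eMe\to S$ thus has commutative
image and factors through $C$. The resulting map is injective by Lemma~2.
\end{proof}

\subsection{Proof of Theorem 3}
It remains to prove that a central element $z$ is a product of elements
$z_u$.

Every element of $S$ has the form $a^kwc^l$ with $w\in W$. Indeed,
relations (3) and $ca=e$ show that the set of these elements is closed
under right multiplication by each generator. Write $z=a^kwc^l$.

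Consider the following partial bijections of $\Om$. Assign to $h\in H$ the
permutation $h$, to $a$ the map $\psi$, and to $c$ the map $\psi^{-1}$.
Assign to each $u\in M-\{1\}$ the identity map of $\Om-\{o\}$. Since the
pair is proper, this respects multiplication in $M$, and relations
(1)--(5) hold. We get a homomorphism $\pi$ from $S$ to the semigroup of
partial bijections.

The map $\pi(z)$ has cofinite domain and commutes with all permutations of
finite support. Its domain is therefore all of $\Om$, and it is the
identity. Thus the permutation $h$ underlying $w$ sends $\psi^k(p)$ to
$\psi^l(p)$ for every $p$, and $w$ has weight $1$ at each point
$\psi^k(p)$. The complements of $\psi^k(\Om)$ and $\psi^l(\Om)$ have $k$
and $l$ points, so $k=l$. Hence
$$z=a^k\,(u_1)_{(0,1)}\cdots(u_k)_{(0,k)}\,h\,c^k,$$
where $h$ moves only the points $(0,1),\dots,(0,k)$.

Such an $h$ is a product of transpositions $\psi^j(\tau)$ with
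$0\leq j\leq k-2$. By (3) and (5),
$$\psi^j(\tau)c^k=c^j\tau c^{k-j}=c^k.$$
So $h$ can be omitted. Finally,
$a\,u\,\psi(w')\,c=z_uw'$ for $u\in M$ and $w'\in W$. Applying this $k$
times and using Lemma~3 gives $z=z_{u_1}\cdots z_{u_k}$. \qed

\section{Knots and their cross-sections}

\subsection{Proof of Theorem 2}
In a finitely presented semigroup, the true equalities between words are
recursively enumerable. A word is central if and only if it commutes with
the finitely many generators. So the central words and the equalities
between their products can be enumerated. This gives a recursive
presentation of the center.

The converse follows from Theorem~3 and the next lemma. \qed

\begin{lem}
For every recursively presented commutative semigroup $C$ there is a
proper pair $(M,e)$ with $C(M,e)\cong C$. A word of $eMe$ representing a
given generator of $C$ can be computed.
\end{lem}

\subsection{Proof of Theorem 1}
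Every compact polyhedron $K$ is isotopic to a complex with rational
vertices. To see this, triangulate a large cube containing $K$ in its
interior, with $K$ as a subcomplex, and move the interior vertices
slightly.

Two polyhedra $K,K'$ are ambiently isotopic if and only if a
PL-homeomorphism of some large cube, fixed on its boundary, takes $K$ to
$K'$. This follows from isotopy extension and the Alexander trick
\cite{RS}. Such a homeomorphism is a simplicial isomorphism between two
triangulations of the cube.

Fix rational complexes $K,K'$, a cube with integer vertices, and a
combinatorial type of triangulation. The existence of the required
isomorphism is a first-order statement about the real coordinates of the
vertices. It is decidable by Tarski's theorem \cite{Ta}. Running through
all cubes and types, we enumerate the isotopic pairs of rational
complexes.

The same search shows that the classes in Subsection~1.4 are enumerable.
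For 2) and 3), one looks for a triangulation in which $K$ is covered by
the interiors of subcomplexes isomorphic, as pairs, to subdivisions of the
allowed local models.

Take a generator $y_K$ for each entry in an enumeration of the rational
complexes of $\K$. Impose $y_\varnothing=1$, the relations $y_K=y_{K'}$ for
isotopic complexes, and the relations $y_Ky_{K'}=y_{K''}$ whenever $K''$ is
isotopic to the split union of $K$ and $K'$. This is a recursive
presentation of the semigroup of isotopy classes. Lemma~4 and Theorem~3
identify that semigroup with the center of $S(M,e)$ and give the
computable encoding. \qed

\smallskip
For locally flat $n$-links in $\R^{n+2}$ with $n\geq3$, the resulting word
problem is unsolvable, since the unknot cannot be recognized in those
dimensions \cite{NW}.

\subsection{Alexander modules of cross-sections}
Let $\La=\Z[t^{\pm1}]$. The complement of an oriented link of codimension
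two has an infinite cyclic cover, defined by the total linking number.
Write $H_j(\,\cdot\,;\La)$ for the homology of this cover and $A(L)$ for
its first homology. All these modules are finitely generated.

Fix a maximal ideal $\mm\subset\La$ that does not contain $t-1$, and put
$R=\La_\mm$. This is a regular local ring of dimension two. The complement
of a non-empty link has $H_0=\La/(t-1)$, which vanishes over $R$.

\begin{lem}
Let $L$ be the split union of non-empty oriented links
$L',L''\subset\R^{n+1}$, where $n\geq2$. Then
$A(L)_\mm\cong A(L')_\mm\oplus A(L'')_\mm\oplus R$.
\end{lem}
\begin{proof}
Apply the Mayer--Vietoris sequence to a splitting sphere. The sphere is
simply connected, and its $H_0$ with coefficients in $R$ is $R$. Removing
a ball does not change first homology in these dimensions. We obtain
$$0\to A(L')_\mm\oplus A(L'')_\mm\to A(L)_\mm\to R\to0,$$
and this sequence splits.
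\end{proof}

\begin{lem}
Let $F\subset\R^{n+2}$, $n\geq2$, be an oriented $n$-sphere in Morse
position. Suppose that $A(L)_\mm$ is free for every non-empty regular
cross-section $L$. Then $A(F)_\mm$ has projective dimension at most one.
\end{lem}
\begin{proof}
Choose a regular level between each two consecutive critical values. The
corresponding sections $L_1,\dots,L_s$ are non-empty because $F$ is
connected. Their complements $X_i$ cut $E=\R^{n+2}-F$ into pieces
$E_0,\dots,E_s$. The infinite cyclic cover of $E$ restricts to that of
each $X_i$.

The end pieces $E_0$ and $E_s$ are homotopy equivalent to meridian circles,
so their first homology over $R$ is zero. Each other piece $E_i$ is
obtained from $X_i$, up to homotopy, by attaching one cell. Its dimension
is one more than the index of the critical point
\cite[Proposition~6.2.1]{GS}. A 1-cell adds a free summand to
$H_1(X_i;R)$. A 2-cell factors out a cyclic submodule, which is zero or
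free. A cell of higher dimension leaves first homology unchanged. Hence
every $H_1(E_i;R)$ has projective dimension at most one.

The Mayer--Vietoris sequence gives
$$H_2(E;R)\to\bigoplus_iH_1(X_i;R)\to\bigoplus_iH_1(E_i;R)
 \to A(F)_\mm\to0.$$
Since $n+2\geq4$, adding the point at infinity does not change $H_2$.
The complement of $F$ in $S^{n+2}$ is a homology circle, so $t-1$ acts
invertibly on the finitely generated module $H_2(E;\La)$. This module is
therefore torsion, and its map to the free module in the sequence is zero.

Thus $A(F)_\mm$ is the quotient of a module of projective dimension at
most one by a free submodule. It has projective dimension at most one.
\end{proof}

\subsection{Proof of Theorem 4}
Consider the orientable members of $\mathcal L$ with all their
orientations. A finitely generated module over a domain becomes free after
inverting one non-zero element. So there is a non-zero $f\in\La$ such that
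all the modules $A(L)[1/f]$ are free.

Choose an integer $r\geq1$ with $f(r/(r+1))\neq0$. Choose a prime $\ell>r+1$
that does not divide the numerator of this number. Let $\mm$ be the kernel
of the map
$$\La\to\Z/\ell,\qquad t\mapsto r/(r+1).$$
Then $f$ and $t-1$ are not in $\mm$, while $t^{\ell-1}-1\in\mm$. By
Lemma~5, the module $A(L)_\mm$ is free for every oriented split union $L$
of copies of members of $\mathcal L$.

By Seifert's realization theorem \cite{Ro}, there is a classical knot $J$
with Alexander polynomial
$$\Delta(t)=\bigl((r+1)t-r\bigr)\bigl((r+1)t^{-1}-r\bigr).$$
Let $F_2\subset\R^4$ be its $(\ell-1)$-twist spin. By Zeeman's theorem
\cite{Ze}, this 2-knot is fibered by the punctured $(\ell-1)$-fold cyclic
branched cover of $J$, with a generating deck transformation as monodromy.
Hence, up to replacing $t$ by $t^{-1}$,
$$A(F_2)\cong A(J)/(t^{\ell-1}-1)A(J).$$
This module is finite, since $\Delta$ does not vanish at a root of unity.
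The module $A(J)$ has a square presentation matrix with determinant
$\Delta$, and both $\Delta(t)$ and $\Delta(t^{-1})$ lie in $\mm$.
Therefore $A(F_2)_\mm\neq0$.

Spin $F_2$ another $n-2$ times to obtain an $n$-knot $F$. Spinning
preserves the knot group, and hence the module $A$. So $A(F)_\mm$ is a
non-zero module of finite length. By the Auslander--Buchsbaum formula, it
has projective dimension two. Lemma~6 now proves the first assertion.

For the second assertion, put each of the given cobordisms in Morse
position. Their regular cross-sections have finitely many isotopy types;
let $\mathcal L$ represent these types. In a split union we can perform
the critical points one at a time. Any knot built by the stated operations
therefore has a Morse position whose regular cross-sections are split
unions of copies of members of $\mathcal L$. The knot $F$ has no such
position. \qed

\section{Proof of Lemma 4}

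We must give a value in $C$ to every word of $M$, including words that
occur in no intended computation. Otherwise $C(M,e)$ would be too large.
For this reason we use programs that halt from every configuration.

\subsection{A convenient presentation}

\begin{claim}
The commutative semigroup $C$ has a presentation with generators
$g_0,g_1,\dots$ and relations
$$g_0=1,\qquad g_n=g_{\alpha_j(n)}\,g_{\beta_j(n)}
 \quad(n\geq0,\ j=1,2),\leqno(7)$$
where $\alpha_j,\beta_j$ are primitive recursive functions.
\end{claim}
\begin{proof}
Take a generator $(Y,k)$ for each word $Y$ in the original generators and
each integer $k\geq0$. Number these pairs by a primitive recursive coding,
giving $(\varnothing,0)$ the number zero.

The first family of relations is $(Y,k)=(Y',0)(Y'',0)$. Here $Y'$ is the
first letter of $Y$ and $Y''$ is the rest; both are empty if $Y$ is empty.
These relations express each new generator as the product of the letters
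of $Y$.

The second family is $(Y,k)=(V,0)(\varnothing,0)$. If $k$ codes a
computation that enumerates a defining relation with left side $Y$, then
$V$ is its right side. Otherwise $V=Y$. Checking a coded computation is
primitive recursive. This family imposes exactly the original relations.
\end{proof}

A \emph{counter program} has finitely many non-negative integer counters
and finitely many instructions. An instruction increases a counter, or
tests a counter for zero and decreases it if it is positive, or stops.
The first two kinds also specify the next instruction, which may depend
on the result of the test.

\begin{claim}
For $j=1,2$ there is a counter program $P_j$ that halts from any
instruction with any counter values. If it starts normally with $x=n$ and
all other counters zero, it ends with $x=\alpha_j(n)$, $y=\beta_j(n)$ and
all other counters zero.
\end{claim}
\begin{proof}
Primitive recursive functions are computed by programs with nested bounded
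loops \cite{MR}. Implement each loop with a counter that is decreased at
every repetition and is not increased in the body. Copying and clearing
counters use loops of the same kind. Induction on the depth of nesting
shows that execution ends even if it begins inside a loop with arbitrary
counter values.
\end{proof}

\subsection{Four automata}
Let the alphabet $\A$ contain one letter for each counter, including $x$
and $y$, one letter for each instruction of $P_1$ and $P_2$, and a
separator $\flat$. The value of a counter in a word is the number of
occurrences of its letter.

An \emph{automaton} has finitely many states. It reads a word in $\A$ from
left to right, writing a word in $\A\cup\{e\}$ at each step and a final
word at the end. We use four automata.

The automaton $T$ acts on a word without $\flat$ as follows.

1) If there are at least two instruction letters, it deletes one.

2) If there is exactly one, it executes that instruction, changing the
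counter and instruction letters. For a stop instruction, it deletes the
instruction letter and appends $\flat$ at the right end.

3) If there is none, it deletes a letter different from $x$, if there is
one.

The letter to delete is chosen by a fixed ordering of $\A$. To perform
these operations, $T$ holds back up to two copies of each letter and copies
the others. It then has all the information needed for its final output.
If it meets $\flat$, it releases the held letters, writes $\flat$ and
copies the rest. In that case it only permutes the letters before the
first $\flat$.

For $j=1,2$, the automaton $I_j$ copies its input. If the input is a power
of $x$, it appends the initial instruction of $P_j$.

The automaton $D$ holds back the first letter different from $x$ and
$\flat$ that precedes the first $\flat$, if there is one. At the first
$\flat$, it discards the held letter and writes $\flat x$. If no letter is
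held, it writes $e$ instead. All other letters are copied. If there is no
$\flat$, the held letter is released at the end.

We now assign a value $\nu(U)\in C$ to each word $U$ in $\A$. Suppose first
that $U$ contains no $\flat$. By Claim~2, iteration of $T$ reaches either
$x^n$ or a word $U'\flat$ with no $\flat$ in $U'$. In the first case put
$\nu(U)=g_n$. In the second put $\nu(U)=g_ig_k$, where $U'$ has $i$ letters
$x$ and $k$ other letters.

For the remaining words use induction on the number of separators:
$$\nu(U\flat V)=g_i\,\nu(x^kV),\leqno(8)$$
where $U$ contains no $\flat$ and has $i$ letters $x$ and $k$ other
letters. Extend $\nu$ to words in $\A\cup\{e\}$ by
$\nu(UeV)=\nu(U)\nu(V)$.

\begin{claim}
Each of the four automata preserves $\nu$.
\end{claim}
\begin{proof}
For a word without $\flat$, the value depends only on the numbers of
occurrences of the letters. By (8), the letters before the first $\flat$
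can also be permuted freely. The assertion for $T$ follows from this and
the definition of $\nu$.

By Claim~2, the value of $I_j(x^n)$ is $g_{\alpha_j(n)}g_{\beta_j(n)}$,
which equals $g_n$ by (7).

The automaton $D$ permutes a word without $\flat$. On $U\flat V$ with
$k>0$ in (8), it replaces $k$ by $k-1$ and $V$ by $xV$. If $k=0$, it gives
$x^ieV$. Each operation preserves the value.
\end{proof}

\subsection{The semigroup $M$}
Take as generators the letters of $\A$, the letter $e$, and the states of
the four automata, with disjoint sets of states. Impose the relations
$$\begin{array}{lll}
(9)&qs=Uq',&\mbox{if state $q$ reads $s$, writes $U$ and passes to $q'$};\\
(10)&qe=Ue,&\mbox{if the final output in state $q$ is $U$};\\
(11)&eq_0=e,\quad ee=e,&\mbox{for each of the four initial states $q_0$}.
\end{array}$$
Both sides of every relation are non-empty, so the pair $(M,e)$ is proper.

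\begin{claim}
The function $\nu$ extends to a well-defined map $M\to C$ whose restriction
to $eMe$ is a homomorphism.
\end{claim}
\begin{proof}
For a word $Y$ in all the generators, define a word $N(Y)$ in
$\A\cup\{e\}$ ending in $e$, working from right to left. Put
$N(\varnothing)=e$ and $N(sY)=sN(Y)$ for $s\in\A\cup\{e\}$. To obtain
$N(qY)$, run the automaton from state $q$ on the part of $N(Y)$ before its
first $e$, and replace that part by the output. By (9) and (10),
$$Ye=N(Y)\quad\mbox{in }M.\leqno(12)$$
Put $\nu(Y)=\nu(N(Y))$. This agrees with the earlier definition.

Applying (9) or (10) inside $Y$ does not change $N(Y)$. Also
$N(YeY')=N(Y)N(Y')$, so
$$\nu(YeY')=\nu(Y)\nu(Y').$$
Claim~3 gives $\nu(q_0Y')=\nu(Y')$, and $\nu(\varnothing)=g_0=1$.
Thus applying (11) inside a word does not change its value either.
The displayed product formula proves the assertion about $eMe$.
\end{proof}

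\begin{proof}[{\bf Proof of Lemma 4}]
Claim~4 gives a homomorphism $\bar\nu:C(M,e)\to C$. Write $[U]$ for the
class of $eUe$. Then $[UeV]=[U][V]$. If $U$ is a word in $\A$ and $G$ is
one of our automata, relations (9)--(11) give
$$[U]=[q_0U]=[G(U)].$$

Starting with $x^n$, apply $I_j$ and iterate $T$ until $\flat$ appears.
Then apply $D$ until $e$ appears. The result is
$x^{\alpha_j(n)}e\,x^{\beta_j(n)}$. Hence
$$[x^n]=[x^{\alpha_j(n)}][x^{\beta_j(n)}],\qquad [x^0]=1.$$
By (7), the assignment $g_n\mapsto[x^n]$ defines a homomorphism
$\theta:C\to C(M,e)$. It is injective, since $\bar\nu\theta$ is the
identity.

By (12), the classes $[U]$ of words in $\A$ generate $C(M,e)$. If $U$
contains $\flat$, iteration of $D$ writes $[U]$ as $[x^i][V]$, where $V$
has fewer separators. If $U$ contains no $\flat$, iteration of $T$ followed
by iteration of $D$, when needed, writes $[U]$ as $[x^n]$ or
$[x^i][x^k]$. So $\theta$ is surjective.

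Finally, an original generator $y_i$ is represented by $ex^ne$, where $n$
is the number of the pair $(y_i,0)$ in Claim~1. This word is computable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Br} K.~S.~Brown, \emph{Finiteness properties of groups},
J. Pure Appl. Algebra 44 (1987), 45--75.

\bibitem{Co} Y.~de Cornulier, \emph{Finitely presented wreath products and
double coset decompositions}, Geom. Dedicata 122 (2006), 89--108.

\bibitem{Da} M.~Davis, \emph{A note on universal Turing machines},
in Automata Studies, Princeton University Press, 1956.

\bibitem{Dy1} I.~A.~Dynnikov, \emph{Three-page approach to knot theory.
Encoding and local moves}, Funct. Anal. Appl. 33 (1999), 260--269.

\bibitem{Dy2} I.~A.~Dynnikov, \emph{Three-page approach to knot theory.
The universal semigroup}, Funct. Anal. Appl. 34 (2000), 24--32.

\bibitem{FH} M.~Freedman, J.~Hillman, \emph{Width of codimension two
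knots}, J. Knot Theory Ramifications 29 (2020).

\bibitem{Fu} L.~Funar, \emph{Braided Houghton groups as mapping class
groups}, An. \c Stiin\c t. Univ. Al. I. Cuza Ia\c si Mat. 53 (2007).

\bibitem{GS} R.~Gompf, A.~Stipsicz, \emph{4-Manifolds and Kirby Calculus},
American Mathematical Society, 1999.

\bibitem{KK} C.~Kearton, V.~Kurlin, \emph{All 2-dimensional links in
4-space live inside a universal 3-dimensional polyhedron},
Algebr. Geom. Topol. 8 (2008); arXiv:0801.3647.

\bibitem{Ku} V.~Kurlin, \emph{Three-page encoding and complexity theory for
spatial graphs}, J. Knot Theory Ramifications 16 (2007), 59--102.

\bibitem{KV} V.~Kurlin, V.~Vershinin, \emph{Three-page embeddings of
singular knots}, Funct. Anal. Appl. 38 (2004), 14--27.

\bibitem{Le} J.~Levine, \emph{Knot modules. I},
Trans. Amer. Math. Soc. 229 (1977), 1--50.

\bibitem{MR} A.~R.~Meyer, D.~M.~Ritchie, \emph{The complexity of loop
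programs}, Proc. 22nd ACM National Conference, 1967, 465--469.

\bibitem{MW} R.~Mikhailov, J.~Wu, \emph{Homotopy groups as centers of
finitely presented groups}, arXiv:1108.6167.

\bibitem{Mu} V.~L.~Murskii, \emph{Isomorphic embeddability of semigroups
with countable sets of defining relations in finitely defined semigroups},
Mat. Zametki 1 (1967), 217--224.

\bibitem{NW} A.~Nabutovsky, S.~Weinberger, \emph{Algorithmic unsolvability
of the triviality problem for multidimensional knots},
Comment. Math. Helv. 71 (1996), 426--434.

\bibitem{OH} A.~Ould Houcine, \emph{Embeddings in finitely presented groups
which preserve the center}, J. Algebra 307 (2007), 1--23.

\bibitem{Ro} D.~Rolfsen, \emph{Knots and Links}, Publish or Perish, 1976.

\bibitem{RS} C.~P.~Rourke, B.~J.~Sanderson, \emph{Introduction to
Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Ta} A.~Tarski, \emph{A Decision Method for Elementary Algebra and
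Geometry}, University of California Press, 1951.

\bibitem{Ze} E.~C.~Zeeman, \emph{Twisting spun knots},
Trans. Amer. Math. Soc. 115 (1965), 471--495.

\end{thebibliography}
\end{document}
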